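\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qpb}{\bar{\mathbb{Q}}_p}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\BS}{\widetilde{BS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\rec}{\operatorname{rec}}

\title{\bf Matrix units and invariant norms: A short proof of weak local-global compatibility for $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

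\begin{document}
\maketitle

\begin{abstract}
Sorensen showed that, at suitable classical points of a unitary eigenvariety, completed cohomology yields an admissible unitary completion of the Breuil-Schneider representation, and that in the crystalline case the Schneider-Teitelbaum space $B_{\xi,\zeta}$ maps to it with dense image. We give a simpler proof. The completion is the image of a single Hecke operator, and the tensor factorization and its inverse are written down with matrix units. The crystalline case follows from the fact that the Bernstein centre acts on the universal unramified module by scalars.
\end{abstract}

\section{Introduction}

The $p$-adic Langlands program seeks to attach unitary Banach space representations of $\GL_n$ to $p$-adic Galois representations. Beyond $\GL_2(\Q_p)$, the main source of candidates is completed cohomology. In [Sor], Sorensen extracted such a candidate $B(\rho_x)$ from the completed cohomology of a definite unitary group, and computed its regular-algebraic vectors. This note gives a short proof of his main result, Theorem B. We keep his notation, and our references are to the arXiv version of [Sor].

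\medskip

\noindent {\it The Breuil-Schneider conjecture}. With a potentially semistable $n$-dimensional representation $\rho$ of the Galois group of a $p$-adic field, having distinct Hodge-Tate numbers, [BrSc] associates a locally algebraic representation $BS(\rho)$ of $\GL_n$ over that field. It is conjectured to carry an invariant norm. We mostly use its twist $\BS(\rho)$ by a unitary character. Both are recalled in 2.3.

\medskip

\noindent {\it Classical points}. Let $\K$ be a CM field with maximal totally real subfield $F$. Let $U=U(D,\star)$ be the unitary group of a central simple $\K$-algebra $D$ of dimension $n^2$ with an involution of the second kind. Put $G=\mathrm{Res}_{F|\Q}U$, and assume that $G(\R)$ is compact. Call a finite place $v$ of $F$ {\it split for $U$} if it splits in $\K$ and $D$ is split above it. We assume this of all $v|p$, and choose places $\tilde v|v$, so that
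$$
G_p:=G(\Q_p)\simeq{\prod}_{v|p}\GL_n(\K_{\tilde v}).
$$
We identify $\C$ with $\Qpb$ by a fixed isomorphism. The coefficient field $L\subset\Qpb$ is finite over $\Q_p$ and contains all conjugates of $F$, so $G$ splits over $L$.

Fix a tame level $K^p=\prod_{v\nmid p}K_v$, hyperspecial outside a finite set $S$. Let $\HH$ be its Hecke algebra over $L$, let $\hat\HH$ be the completion of $\HH$ for the supremum norm, and let $\h\subset\HH$ be the spherical part, formed at the places outside $S$.

A classical point $x$ of the eigenvariety amounts to an irreducible algebraic representation $W_x$ of $G$, a smooth character $\theta_x$ of the diagonal torus of $G_p$, and a character $\lambda_x$ of $\h$, such that some automorphic representation $\pi$ is {\it attached} to them. This means that $\pi_\infty\simeq W_x$, that $\pi_p$ embeds in the principal series $\Ind(\theta_x)$, and that $\h$ acts on $(\pi_f^p)^{K^p}\neq0$ through $\lambda_x$. If $x$ is defined over $L$, then $\lambda_x$ takes values in $L$. We need nothing else about the eigenvariety.

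Write $x\in X_{reg}$ if $x$ is classical and $W_x$ is regular (2.1), and $x\in X_{irr}$ if the Galois representation $\rho_x$ of $\lambda_x$ (2.2) is irreducible. Put $\BS(\rho_x)=\bigotimes_{v|p}\BS(\rho_x|_{\Gamma_{\K_{\tilde v}}})$.

\medskip

\noindent {\bf Theorem A} (Sorensen). {\it If $x\in X_{reg}\cap X_{irr}$ and $w|p$, then $BS(\rho_x|_{\Gamma_{\K_w}})$ has a $\GL_n(\K_w)$-invariant norm.}

\medskip

\noindent {\it The Banach representation}. Completed cohomology in degree zero is the space $\CC$ of continuous functions $G(\Q)\backslash G(\A_f)/K^p\to L$, with the supremum norm. Let $\BB_x\subset\CC$ be the $\lambda_x$-eigenspace of $\h$. The superscript $ralg$ denotes the locally algebraic vectors of regular weight.

The ramification is called {\it split} if all $v\in S$ split in $\K$. In [Sor, 6.1] this is used to regard the components at $S$ as representations of $\GL_n(F_v)$, so these places are taken to be split for $U$. Then exactly one automorphic representation $\pi_x$ is attached to a point $x\in X_{reg}\cap X_{irr}$, as we prove in Proposition 1. We write $m(\pi_x)$ for its multiplicity. (If $D$ is allowed to ramify above $S$, we read the uniqueness of $\pi_x$ as part of the hypothesis $m(\pi_x)=1$, which presupposes it. The proof below then applies unchanged, since it uses split ramification for nothing else.)

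\medskip

\noindent {\bf Theorem B} (Sorensen). {\it Assume split ramification. Let $x\in X_{reg}\cap X_{irr}$ be defined over $L$, with $m(\pi_x)=1$. Up to topological isomorphism, exactly one admissible unitary Banach representation $B(\rho_x)$ of $G_p$ over $L$ has the following properties.
\begin{itemize}
\item[(1)] The subspace $B(\rho_x)^{ralg}$ is dense, and isomorphic to $\BS(\rho_x)$.
\item[(2)] As topological $G_p\times\hat\HH$-modules,
$$
B(\rho_x)\otimes\big({\textstyle\bigotimes_{v\nmid p}}\pi_{x,v}^{K_v}\big)\simeq\overline{\BB_x^{ralg}},
$$
where the bar denotes closure in $\BB_x$.
\item[(3)] Suppose $\rho_x$ is crystalline above $p$. Let $\xi_x=W_x$, and let $\zeta_x$ be the spherical eigensystem of $\Ind(\theta_x)$. Then there is an isomorphism $H_{\xi_x,\zeta_x}\simeq B(\rho_x)^{ralg}$ which extends to a continuous $G_p$-map $B_{\xi_x,\zeta_x}\to B(\rho_x)$ with dense image.
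\end{itemize}}

\noindent The spaces in (3) are those of [ScTe], recalled in 4.2. In (1) and (2), the representations $\BS(\rho_x)$ and $\bigotimes\pi_{x,v}^{K_v}$ stand for their models over $L$. We construct these models along the way; they are unique by absolute irreducibility.

\medskip

\noindent {\it What is simpler}. Write $M=\bigotimes_{v\nmid p}\pi_{x,v}^{K_v}$. The argument of [Sor, Section 6] is replaced in two places.

\begin{itemize}
\item For (1) and (2), Sorensen puts invariant norms on the $\pi_{x,v}$, using Vign\'eras's results on lattices, and forms their tensor product norm. He completes $\BS(\rho_x)$ inside a Banach space of Hecke-linear maps $M\to\BB_x$, decomposes the $M$-isotypic part of $\BB_x$ by Zorn's lemma, and applies the open mapping theorem twice. We observe instead that $\HH$ acts on $\overline{\BB_x^{ralg}}$ through the matrix algebra $\End_L(M)$. Then $B(\rho_x)$ is the image of the matrix unit $e_{11}$, and the isomorphism (2) and its inverse are explicit bounded maps. None of the tools just listed is needed.
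\item For (3), he quotes Lazarus's determination of the semisimplification of the universal unramified module. We prove the required irreducibility in a few lines from the Bernstein centre (Lemma 3), with no computation of lengths or Jacquet modules.
\end{itemize}

\noindent The arithmetic inputs are the same as in [Sor]: base change, and the Galois representations of cusp forms on $\GL_n$ with their local properties. They are stated in 2.2. They serve only to identify the algebraic vectors, and say nothing about norms or completions. Compatibility at $p$ cannot be avoided, since (1) and (2) imply it. No result of [Sor] is assumed.

\medskip

\noindent {\it Earlier work}. The theorems, the idea of taking the norm from $\CC$, the translation in Section 2 and the estimate at the end of 4.2 are from [Sor]. Lemma 1 goes back to Gross [Gro] and Emerton [Em]. The use of matrix units is the usual Morita equivalence, and descent by newvectors is a standard device [Clo]. Lemma 3 is a known statement, and much more is proved in [Laz] and [Mos]. The Bernstein centre is applied to compact inductions in a related way in [CEG+, Section 3]. Our contribution is to reduce Theorem B to these elementary steps.

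Later work goes in other directions: [CEG+] and [Pyv] obtain further cases of the Breuil-Schneider conjecture by patching, and [ChSo] finds the $p$-adic local Langlands correspondence in $\CC$ for $n=2$. We know of no earlier proof of Theorem B other than Sorensen's.

\section{Galois representations at classical points}

\subsection{Weights}

For integers $a_1\geq\cdots\geq a_n$, let $V_a$ be the irreducible representation of $\GL_n$ of highest weight $a$. An automorphic representation $\pi$ of $U(\A_F)$ has weight $a=(a_\tau)_{\tau:\K\hookrightarrow\C}$ if, for each $\tau$, its component at the real place below $\tau$ is the dual $V_{a_\tau}^\vee$, when $\tau$ is used to identify the group with $U(n)$. Through $\C\simeq\Qpb$, the representation $\pi_\infty$ becomes the algebraic representation
$$
W={\bigotimes}_{v|p}\ {\bigotimes}_{\tau:\K_{\tilde v}\hookrightarrow\Qpb}V_{a_\tau}^\vee
$$
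of $G_p$, which is defined over $L$. We call $a$ and $W$ {\it regular} if some $a_\tau$ is strictly decreasing.

\subsection{The arithmetic inputs}

We quote two theorems. A representation $\Pi$ of $\GL_m(\A_\K)$ is called regular algebraic of weight $a$ if $\Pi_\infty$ has the infinitesimal character of $\bigotimes_\tau V_{a_\tau}^\vee$.

\begin{thm}[Base change]
Let $\pi$ be an automorphic representation of $U(\A_F)$ of regular weight $a$. There is an isobaric sum $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_t$ of conjugate self-dual cuspidal representations of groups $\GL_{n_i}(\A_\K)$ which is regular algebraic of weight $a$, and such that for $w|v$:
\begin{itemize}
\item[(a)] if $\pi_v$ is unramified, $\Pi_w$ is its unramified base change;
\item[(b)] if $v$ is split for $U$, then $\Pi_w\simeq\pi_v$ under $U(F_v)\simeq\GL_n(\K_w)$.
\end{itemize}
\end{thm}

\noindent When all places in $S$ are split for $U$, the extension $\K|F$ is unramified at finite places, so $F\neq\Q$, and $U$ is quasi-split at finite places. The theorem is then [Lab, Corollaire 5.3]; see also [Gue, Theorem 2.2]. For the remaining groups we rely, as [Sor] does, on [Whi, Theorem 6.1, Remarks 6.2 and 6.3]. Labesse's summands are a priori only discrete. By [MW], a non-cuspidal one would have two entries of its infinitesimal character differing by $1$ at every $\tau$, which regularity excludes.

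\begin{thm}[{[BLGGT, Theorem 2.1.1], [Car, Theorem 1.1]}]
Let $\Pi$ be a cuspidal representation of $\GL_m(\A_\K)$, regular algebraic of weight $a$, and conjugate self-dual up to a power of $|\det|$. There is a continuous semisimple $r(\Pi):\Gamma_\K\to\GL_m(\Qpb)$ with
$$
WD(r(\Pi)|_{\Gamma_{\K_w}})^{F\text{-}ss}\simeq\rec\big(\Pi_w\otimes|\det|^{(1-m)/2}\big)
$$
for all $w\nmid p$. If $\Pi$ is conjugate self-dual, then at $w|p$ the representation $r(\Pi)$ is potentially semistable, the same formula holds, and the Hodge-Tate numbers at $\tau$ are $a_{\tau,j}+m-j$ for $1\leq j\leq m$.
\end{thm}

\noindent Here $\rec$ is the local Langlands correspondence, and the cyclotomic character has Hodge-Tate number $-1$. By definition, $\rho_x$ is the semisimple representation of $\Gamma_\K$ that satisfies the displayed formula at almost all $w$, with $m=n$ and with $\Pi_w$ the unramified base change of the representation given by $\lambda_x$.

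\subsection{The locally algebraic representation}

Let $\rho$ be a potentially semistable representation of $\Gamma_{\K_w}$, with Hodge-Tate numbers $i_{1,\tau}<\cdots<i_{n,\tau}$. Then $BS(\rho)$ is the tensor product of an algebraic and a smooth representation. The algebraic one has highest weights $(-i_{n+1-j,\tau}-(j-1))_j$ for the lower triangular Borel. The smooth one is the standard module with Langlands quotient $\rec^{-1}(WD(\rho)^{F\text{-}ss})$, twisted by $|\det|^{(1-n)/2}$. Finally,
$$
\BS(\rho)=BS(\rho)\otimes\mu^{n-1},\qquad \mu(g)=N_{\K_w|\Q_p}(\det g)\,|\det g|_w\in\mathbb{Z}_p^\times.
$$

Fix $x\in X_{reg}\cap X_{irr}$. Let $\mathcal A_x$ be the set of automorphic representations $\pi$ of regular weight such that $\h$ acts on $(\pi_f^p)^{K^p}\neq0$ through $\lambda_x$.

\begin{prop}
\begin{itemize}
\item[(a)] Every $\pi\in\mathcal A_x$ is attached to $x$. If all $v\in S$ are split for $U$, then $\mathcal A_x$ has one element.
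\item[(b)] For $\pi\in\mathcal A_x$, the representation $\pi_p$ is generic and $\BS(\rho_x)\simeq W_x\otimes\pi_p$.
\item[(c)] If $\rho_x$ is crystalline above $p$, then $\pi_p$ is an irreducible unramified principal series.
\end{itemize}
\end{prop}

\noindent {\it Proof}. Let $\Pi=\boxplus\,\Pi_i$ be the base change of $\pi\in\mathcal A_x$. Each twist $\Pi_i\otimes|\det|^{(n_i-n)/2}$ is regular algebraic, so Theorem 2 applies to it. By Chebotarev, $\rho_x$ is the direct sum of the resulting representations. As $\rho_x$ is irreducible, $\Pi$ is cuspidal and $\rho_x=r(\Pi)$.

By strong multiplicity one [JS], $\Pi$ depends only on $\lambda_x$. It determines the weight of $\pi$, and the components of $\pi$ at all places split for $U$, including those above $p$. The components outside $S$ and $p$ are determined by $\lambda_x$ itself. Since some member of $\mathcal A_x$ is attached to $x$, this gives (a).

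Let $w=\tilde v$ with $v|p$. The representation $\pi_v\simeq\Pi_w$ is generic [Sha], so it equals its standard module [Zel, Theorem 9.7]. By Theorem 2, the smooth part of $BS(\rho_x|_{\Gamma_{\K_w}})$ is therefore $\pi_v\otimes|\det|^{1-n}$. Also $i_{n+1-j,\tau}=a_{\tau,j}+n-j$, so the algebraic part has highest weights $-a_{\tau,j}-(n-1)$, and equals $\bigotimes_\tau(V_{a_\tau}^\vee\otimes\det^{1-n})$. Twisting by $\mu^{n-1}$ cancels both powers of the determinant, which gives (b).

In the crystalline case $WD^{F\text{-}ss}$ is a sum of unramified characters. The standard module is then an unramified principal series, which gives (c). $\square$

\section{Continuous automorphic forms}

\subsection{Admissibility}

The set $G(\Q)\backslash G(\A_f)/K_pK^p$ is finite for each compact open $K_p\subset G_p$. The group $G_p$ acts on $\CC$ by isometries. A double coset operator is a finite sum of right translations, so $\|hf\|\leq\|h\|\,\|f\|$ for $h\in\HH$. Hence $\hat\HH$ acts on $\CC$, commuting with $G_p$.

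Every closed $G_p$-stable subspace $B\subset\CC$ is an admissible unitary representation. Indeed, the reduction of its unit ball embeds in the space of locally constant functions with values in the residue field of $L$. That space is smooth, and its $K_p$-invariants are the functions on a finite set.

\subsection{Algebraic vectors}

For a representation $X$ of $G_p$ over $L$ and an irreducible algebraic $W$, put
$$
\Sigma_W(X)={\bigcup}_{K_p}\Hom_{K_p}(W,X).
$$
This is a smooth representation of $G_p$ under $\phi\mapsto g\phi g^{-1}$. Each $K_p$ is Zariski dense in $G$, so the various $W$ stay absolutely irreducible and pairwise non-isomorphic on $K_p$. Evaluation therefore embeds $\bigoplus_W W\otimes\Sigma_W(X)$ in $X$. By definition, $X^{ralg}$ is the sum of the terms with $W$ regular. For a subrepresentation $X'\subset X$ we have $X'^{\,ralg}=X'\cap X^{ralg}$.

\begin{lem}
As $G_p\times\HH$-modules,
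$$
\Sigma_W(\CC)\otimes_L\Qpb\simeq{\bigoplus}_{\pi_\infty\simeq W}\big(\pi_p\otimes(\pi_f^p)^{K^p}\big)^{\oplus m(\pi)}.
$$
\end{lem}

\noindent {\it Proof}. For $u\in W$ and $g\in G(\A_f)$, the formula
$$
\phi(u)(g)=f(g)(g_pu)
$$
is a bijection between maps $\phi\in\Hom_{K_p}(W,\CC)$ and right $K_pK^p$-invariant functions $f:G(\A_f)\to W^\vee$ with $f(\gamma g)=\gamma f(g)$ for $\gamma\in G(\Q)$. Such an $f$ is determined by finitely many values, subject to linear conditions, so this space commutes with extension of scalars to $\Qpb\simeq\C$. Over $\C$, the formula
$$
\Phi(u)(g_\infty g)=f(g)(g_\infty u),\qquad g_\infty\in G(\R),
$$
is a bijection between the functions $f$ and the $G(\R)$-maps $\Phi$ from $W$ to the automorphic forms of level $K_pK^p$. In the limit over $K_p$, both bijections respect $G_p$ and $\HH$, which act on $f$ through right translations. Since the space of automorphic forms is $\bigoplus\pi^{\oplus m(\pi)}$, the lemma follows. $\square$

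\medskip

\noindent {\it Proof of Theorem A}. By Lemma 1 and Proposition 1(b), $\BS(\rho_x)$ embeds in $\CC\otimes_L\Qpb$, and so inherits an invariant supremum norm. Restrict this norm to the tensor factor at $\tilde v$, fixing nonzero vectors in the other factors. The character $\mu$ is unitary, and any $w|p$ may be chosen as one of the $\tilde v$. $\square$

\section{Proof of Theorem B}

Let $x$ be as in Theorem B. Write $W=W_x$, $\pi=\pi_x$ and $\Sigma=\Sigma_W(\BB_x)$. By Proposition 1(a) we have $\mathcal A_x=\{\pi\}$, and $m(\pi)=1$. Taking $\lambda_x$-eigenspaces in Lemma 1 gives
\begin{equation}\label{alg}
\BB_x^{ralg}=W\otimes\Sigma,\qquad \Sigma\otimes_L\Qpb\simeq\pi_p\otimes(\pi_f^p)^{K^p}.\tag{$*$}
\end{equation}
Let $X$ be the closure of $\BB_x^{ralg}$.

\subsection{Cutting out the completion}

\begin{lem}
The module $(\pi_f^p)^{K^p}=\bigotimes_{v\nmid p}\pi_v^{K_v}$ has a model $M$ over $L$. The map $\HH\to\End_L(M)$ is onto, and its kernel annihilates $X$.
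\end{lem}

\noindent {\it Proof}. As $\pi_p$ is generic, the theory of newvectors [JPSS] provides a compact open $K_1\subset G_p$ with $\dim\pi_p^{K_1}=1$. By \eqref{alg}, $M=\Sigma^{K_1}$ is a model. It is finite-dimensional and absolutely simple, because $\pi_f^p$ is irreducible and admissible. So $\HH\to\End_L(M)$ is onto, by Burnside's theorem. The kernel annihilates $\BB_x^{ralg}$ by \eqref{alg}, and hence annihilates $X$ by continuity. $\square$

\medskip

\noindent Choose a basis $m_1,\ldots,m_d$ of $M$, and Hecke operators $e_{ij}\in\HH$ with $e_{ij}m_k=\delta_{jk}m_i$. By Lemma 2 they act on $X$ as bounded operators which commute with $G_p$ and satisfy
$$
e_{ij}e_{kl}=\delta_{jk}e_{il},\qquad e_{11}+\cdots+e_{dd}=1.
$$
We define
$$
B=B(\rho_x):=e_{11}X.
$$
This is the kernel of $1-e_{11}$ on $X$, so it is closed and $G_p$-stable. By 3.1 it is an admissible unitary representation.

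\medskip

\noindent {\it Proof of (1)}. We have $B^{ralg}=B\cap\BB_x^{ralg}=e_{11}\BB_x^{ralg}$, which is dense in $e_{11}X$ because $e_{11}$ is continuous. It equals $W\otimes\sigma$, where $\sigma=e_{11}\Sigma$. As $e_{11}M$ is a line, \eqref{alg} shows that $\sigma$ is a model of $\pi_p$. By Proposition 1(b), $B^{ralg}$ is a model of $\BS(\rho_x)$. $\square$

\medskip

\noindent {\it Proof of (2)}. Consider the bounded $G_p$-maps
$$
B\otimes M\to X,\quad b\otimes m_i\mapsto e_{i1}b,\qquad\qquad
X\to B\otimes M,\quad f\mapsto{\sum}_i\,e_{1i}f\otimes m_i.
$$
The relations above show that they are mutually inverse and commute with all $e_{jk}$. The $e_{jk}$ span $\HH$ modulo the annihilator of $M$, so the maps are $\HH$-linear. The action of $\HH$ on $M\subset\Hom_L(W,\CC)$ is bounded by 3.1, so it extends to $\hat\HH$. By density the maps are $\hat\HH$-linear. $\square$

\medskip

\noindent {\it Proof of uniqueness}. If $B'$ also satisfies (2), then $B'\simeq e_{11}(B'\otimes M)\simeq e_{11}X=B$ as topological representations. $\square$

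\subsection{The crystalline case}

Let $K=\prod_{v|p}\GL_n(\mathcal O_{\K_{\tilde v}})$, and let $\HH_p$ be the spherical Hecke algebra, that is, the algebra of $G_p$-endomorphisms of $\cInd_K^{G_p}1$. For a character $\zeta$ of $\HH_p$, the universal module is
$$
\MM_\zeta=\cInd_K^{G_p}1\,\big/\,(\ker\zeta)\cInd_K^{G_p}1.
$$
By Frobenius reciprocity, a $K$-fixed vector with eigensystem $\zeta$ in a smooth representation defines a map from $\MM_\zeta$ to that representation.

The Bernstein centre is the ring of endomorphisms of the identity functor on smooth complex representations of $G_p$. We use one fact about it [Ber, 2.13]: two irreducible representations on which it acts by the same character have the same supercuspidal support.

\begin{lem}
Let $I$ be an irreducible unramified principal series of $G_p$ over $\C$, with eigensystem $\zeta$. Then the map $\MM_\zeta\to I$ given by a nonzero $K$-fixed vector is an isomorphism.
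\end{lem}

\noindent {\it Proof}. The map is onto, as $I$ is irreducible. Taking $K$-invariants is exact, so $\MM_\zeta^K=\HH_p/\ker\zeta$ is a line, and the kernel $N$ satisfies $N^K=0$.

This line generates $\MM_\zeta$, so every endomorphism of $\MM_\zeta$ is a scalar. In particular the Bernstein centre acts on $\MM_\zeta$ by a character. Every irreducible subquotient of $\MM_\zeta$ thus has the supercuspidal support of $I$. It is then a constituent of the principal series $I$, hence is $I$ itself, and so has a nonzero $K$-fixed vector. Therefore $N$ has no irreducible subquotient, and $N=0$. $\square$

\medskip

\noindent We recall the spaces of [ScTe]. For an irreducible algebraic $\xi$, dividing a function by $g\mapsto\xi(g)$ identifies $\cInd_K^{G_p}\xi$ with $\xi\otimes\cInd_K^{G_p}1$. This makes $\HH_p$ act on $\cInd_K^{G_p}\xi$, and
$$
H_{\xi,\zeta}:=\cInd_K^{G_p}\xi\,\big/\,(\ker\zeta)\cInd_K^{G_p}\xi\simeq\xi\otimes\MM_\zeta.
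$$
A $K$-invariant norm on $\xi$ gives a supremum norm on $\cInd_K^{G_p}\xi$, and a quotient seminorm on $H_{\xi,\zeta}$. The Hausdorff completion for this seminorm is $B_{\xi,\zeta}$.

\medskip

\noindent {\it Proof of (3)}. By Proposition 1(c), $\pi_p$ is an irreducible unramified principal series. It embeds in $\Ind(\theta_x)$, whose $K$-invariants have dimension at most one by the Iwasawa decomposition. So $\zeta_x$ is the eigensystem of the line $\sigma^K$, and in particular takes values in $L$. The resulting map $\MM_{\zeta_x}\to\sigma$ is an isomorphism, since by Lemma 3 it becomes one over $\Qpb\simeq\C$. Tensoring with $\xi_x=W$ gives
$$
H_{\xi_x,\zeta_x}\overset{\sim}{\longrightarrow}W\otimes\sigma=B^{ralg}.
$$
Let $r:\cInd_K^{G_p}\xi_x\to B$ be the corresponding map. The functions supported on $K$ form a finite-dimensional space, so $\|r(f)\|\leq c\|f\|$ on that space for some $c$. An arbitrary $f$ is a finite sum of translates of such functions, each of norm at most $\|f\|$. As $G_p$ acts on $B$ by isometries, the ultrametric inequality gives $\|r(f)\|\leq c\|f\|$ for all $f$.

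The injection $H_{\xi_x,\zeta_x}\to B$ is therefore bounded for the quotient seminorm. So this seminorm is a norm, $H_{\xi_x,\zeta_x}$ embeds in $B_{\xi_x,\zeta_x}$, and the injection extends to a continuous $G_p$-map $B_{\xi_x,\zeta_x}\to B$. Its image contains $B^{ralg}$, which is dense by (1). This completes the proof of Theorem B. $\square$

\end{document}
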